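\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{quest}[lemma]{Question}
\newtheorem{example}[lemma]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}
\title{Hyperbolic links in simply connected $5$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that every closed, simply connected, spin$^c$ $5$-manifold contains a link of $3$-tori with hyperbolic complement, after connected sum with suitably many copies of $S^2\times S^3$. For instance, the connected sum of $63$ copies of $S^2\times S^3$ contains such a link with $18$ components. We also find hyperbolic links of tori in closed simply connected manifolds of dimensions $6$, $7$ and $8$. This answers Martelli's question whether hyperbolic links exist in manifolds of a simple kind in some dimension greater than four.
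\end{abstract}

\section{Introduction}

A \emph{hyperbolic link} in a closed smooth $n$-manifold is a non-empty finite union of disjoint smooth $(n-2)$-tori, with trivial normal bundles, whose complement carries a complete hyperbolic metric of finite volume. By a theorem of Myers \cite{My}, every closed orientable $3$-manifold contains one.

In dimension four the first example in a sphere was found by Ivan\v{s}i\'c \cite{Iv1,Iv2}: it consists of five tori in $S^4$. Links of tori and Klein bottles with hyperbolic complement in other simply connected $4$-manifolds were constructed by Ivan\v{s}i\'c, Ratcliffe and Tschantz \cite{IRT} and by Saratchandran \cite{Sa}, whose examples include manifolds homeomorphic to connected sums of copies of $S^2\times S^2$. Martelli \cite{Ma} recovered the Ivan\v{s}i\'c link by Dehn filling a right-angled polytope, and found hyperbolic links in $\mathbb{RP}^4$ and in a product of two surfaces.

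Much less is known in higher dimensions. Italiano, Martelli and Migliorini \cite{IMM} built a sequence of cusped hyperbolic manifolds $M^3,\dots,M^8$ which begins with the complements of the Borromean rings and of the Ivan\v{s}i\'c link. The Betti numbers of the later terms prevent them from being link complements in spheres. Having observed this, Martelli \cite{Ma} asks whether $S^5$ contains a hyperbolic link and, more generally, whether for some $n\geq5$ there is one in a closed $n$-manifold ``of some simple kind''.

We answer the general question affirmatively. In fact hyperbolic links occur in a large part of the Smale--Barden list of simply connected $5$-manifolds.

\begin{teo}\label{teo:main}
Let $X$ be a closed, simply connected, spin$^c$ $5$-manifold, and let $d$ be the minimal number of generators of the torsion subgroup of $H_2(X)$. If $b_2(X)$ is odd and $b_2(X)\geq 10d+439$, then $X$ contains a hyperbolic link.

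In particular, for every closed, simply connected, spin$^c$ $5$-manifold $X$ there are infinitely many $k$ such that $X\,\#\,k(S^2\times S^3)$ contains a hyperbolic link.
\end{teo}

Homology is always taken with integer coefficients. The smallest member of the family that we construct is a link with $18$ components in $\#_{63}(S^2\times S^3)$, see Example \ref{ex:63}. We also prove the following.

\begin{teo}\label{teo:higher}
For $n=6,7,8$ there is a closed, simply connected, spin $n$-manifold which contains a hyperbolic link.
\end{teo}

To our knowledge, these are the first hyperbolic links in simply connected manifolds of dimension greater than four. We do not settle the case of the sphere $S^5$ itself.

In Section \ref{sec:polytope} we describe the right-angled polytopes that we use. In Section \ref{sec:filling} we associate a hyperbolic manifold to a labelling of their facets, and compute the fundamental group, the homology and the spin structures of certain Dehn fillings. Theorem \ref{teo:main} is proved in Section \ref{sec:five}, and Theorem \ref{teo:higher} in Section \ref{sec:higher}.

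\section{The polytopes $P^n$}\label{sec:polytope}

For $5\leq n\leq8$ there is a finite-volume right-angled polytope $P^n\subset\HH^n$ which is combinatorially dual to the Euclidean Gosset polytope $(n-4)_{21}$, see \cite{PV,IMM}. The facets of a Gosset polytope are simplices and cross-polytopes, and the duality works as follows:
\begin{enumerate}
\item the facets of $P^n$ correspond to the vertices of the Gosset polytope;
\item a set of facets has non-empty intersection in $\HH^n$ if and only if the corresponding vertices span a simplicial face;
\item the ideal vertices of $P^n$ correspond to the cross-polytope facets.
\end{enumerate}
The link of an ideal vertex $O$ is a Euclidean $(n-1)$-cube, so the facets incident to $O$ form $n-1$ \emph{opposite pairs}. These correspond to the diagonals of the cross-polytope. The midpoint of a diagonal is the centre of the cross-polytope, so two facets are opposite at no more than one ideal vertex.

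We need explicit coordinates for $n=5$. The polytope $1_{21}$ is the demicube, whose vertices are the points of $\{\pm\frac12\}^5$ with an even number of minus signs. Two vertices are adjacent if they differ in two coordinates, and any three pairwise adjacent vertices span a face. There are ten cross-polytope facets, each obtained by fixing one coordinate. Two non-adjacent vertices form a diagonal of one of them, whose other six vertices are their common neighbours.

Identify $\R^4$ with the quaternions, and set
\[
Q=\{\pm1,\pm i,\pm j,\pm k\},\qquad J=\{i,j,k\},\qquad \zeta=\tfrac12(-1+i+j+k).
\]
For each $q\in Q$, the group $Q$ is the disjoint union of $\{\pm q\}$, $qJ$ and $-qJ$. Moreover $p\in qJ$ if and only if $q\in-pJ$.

The last coordinate divides the vertices of the demicube into two layers, which project to the cosets $Q\zeta$ and $Q\zeta^2$. After multiplying on the right by $\zeta^{-1}$, we may assume that they project to $Q$ and $Q\zeta$.

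\begin{defn}
For $q\in Q$, let $u_q$ and $v_q$ be the facets of $P^5$ corresponding to the vertices over $q$ and $q\zeta$. We say that both have \emph{colour} $q$.
\end{defn}

Adjacent vertices are those at distance $\sqrt2$. For $u_p$ and $v_q$ this means that $\langle q^{-1}p,\zeta\rangle=\frac12$. Writing $\sim$ for adjacency, we obtain
\begin{equation}\label{eq:adj}
u_p\sim u_q\iff v_p\sim v_q\iff p\neq\pm q,\qquad\quad u_p\sim v_q\iff p\in\{-q\}\cup qJ.
\end{equation}
The ten ideal vertices are therefore the following:
\begin{enumerate}
\item a vertex $O_u$ with opposite pairs $\{u_q,u_{-q}\}$, and a vertex $O_v$ with opposite pairs $\{v_q,v_{-q}\}$;
\item for each $q\in Q$, a vertex $O_q$ with opposite pairs
\begin{equation}\label{eq:pairs}
\{u_q,v_q\},\quad\{u_{qi},v_{-qj}\},\quad\{u_{qj},v_{-qk}\},\quad\{u_{qk},v_{-qi}\}.
\end{equation}
\end{enumerate}
The vertices $O_q$ are distinct, since $-q$ is the only colour missing at $O_q$.

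The ridges $R_q=u_{-q}\cap v_q$ will play a special role. By (\ref{eq:adj}) and (\ref{eq:pairs}), the facets adjacent to both $u_{-q}$ and $v_q$ are the $u_c,v_c$ with $c\in qJ$, and the ideal vertices of $R_q$ are the $O_c$ with $c\in qJ$.

\section{Labellings and Dehn fillings}\label{sec:filling}

Let $P=P^n$ and let $W$ be its reflection group. We use the same symbol for a facet and for the reflection in it.

\begin{defn}
Let $(G,S)$ be a finite Coxeter system. A \emph{labelling} of $P$ is a surjective map $\ell$ from the set of facets to $S$, such that adjacent facets have distinct commuting labels.
\end{defn}

A labelling induces a surjection $W\to G$. Its kernel $\Gamma$ consists of words of even length. It is torsion-free, since every finite subgroup of $W$ is conjugate into one generated by pairwise adjacent facets, and these subgroups inject in $G$. Thus $M=\HH^n/\Gamma$ is an orientable hyperbolic manifold, tessellated by $|G|$ copies of $P$.

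The stabiliser in $W$ of an ideal vertex $O$ is a product of infinite dihedral groups, one for each opposite pair. Facets in different pairs are adjacent, so the image $G_O<G$ of the stabiliser is the direct product of the images of the factors. The stabiliser of $O$ in $\Gamma$ is therefore the lattice generated by the \emph{coordinate translations}
\[
(FF')^m,\qquad \{F,F'\}\text{ an opposite pair at }O,\quad m=\text{the order of }\ell(F)\ell(F').
\]
There are $[G:G_O]$ cusps of $M$ over $O$. Their sections are tori, and the conjugates of the coordinate translations give a basis of the first homology of each section, well defined up to signs.

A \emph{slope} is a primitive class in the first homology of a cusp section. To \emph{fill} the cusp along it, we truncate the cusp and attach $D^2\times T^{n-2}$ so that $\partial D^2$ represents the slope. If all cusps are filled, the cores $\{0\}\times T^{n-2}$ form a hyperbolic link in the resulting closed manifold.

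\begin{defn}
Choose one opposite pair at each ideal vertex $O$, and call it the \emph{axis} of $O$. Let $t_O$ be the corresponding coordinate translation. The \emph{axial filling} $\overline M$ of $M$ is obtained by filling, for every $O$, each cusp over $O$ along the conjugate of $t_O$.
\end{defn}

The conjugates of $t_O^{\pm1}$ in $W$ are exactly the elements of $\Gamma$ which represent the filling slopes over $O$, with either orientation. Van Kampen's theorem gives the following.

\begin{prop}\label{prop:pi}
Let $\mathcal O$ be a set of ideal vertices of $P$, and perform the axial filling only on the cusps over $\mathcal O$. The fundamental group of the resulting manifold is the kernel of
\[
W/\langle\!\langle t_O: O\in\mathcal O\rangle\!\rangle\longrightarrow G.
\]
\end{prop}

Let $K$ be the triangulation of the boundary of the Gosset polytope obtained by subdividing each cross-polytope as the join of its axis with the equatorial sphere spanned by the remaining vertices. For $T\subset S$, let $K_T$ be the full subcomplex on the vertices with label in $T$. For $g\in G$, let $\operatorname{In}(g)$ be the set of $s\in S$ such that $gs$ is shorter than $g$.

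\begin{prop}\label{prop:homology}
We have $H_2(\overline M)\cong\bigoplus_{g\in G}H_1(K_{\operatorname{In}(g)})$.
\end{prop}

\begin{proof}
Given a finite complex $Y$ with subcomplexes $Y_s$, $s\in S$, let $\mathcal U(G,Y)$ be the quotient of $G\times Y$ by the identifications $(g,y)\sim(gs,y)$ for $y\in Y_s$. A theorem of Davis \cite[Chapter 8]{Da} states that
\begin{equation}\label{eq:davis}
H_*(\mathcal U(G,Y))\cong\bigoplus_{g\in G}H_*\Big(Y,\bigcup_{s\in\operatorname{In}(g)}Y_s\Big).
\end{equation}
We write $\overline M$ in this form by Dehn filling the polytope, as in \cite{MR,Ma}.

Truncate the ideal vertices of $P$. Each of them is replaced by a cube $[0,1]\times[0,1]^{n-2}$, whose first factor runs between the two facets of the axis. Attach to this cube the prism $\Delta\times[0,1]^{n-2}$, where $\Delta$ is a triangle with base $[0,1]$. The resulting space $Y$ is contractible. Extend the two facets of the axis over the products of the other two sides of $\Delta$ with $[0,1]^{n-2}$. Extend each remaining facet at that vertex over the product of $\Delta$ with the corresponding facet of $[0,1]^{n-2}$. Let $Y_s$ be the union of the extended facets with label $s$.

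In $\mathcal U(G,Y)$ the truncated polytopes form the manifold $M$ with its cusps truncated. The prisms form copies of $D^2\times T^{n-2}$. If $t_O=(FF')^m$, the disc consists of $2m$ triangles and its boundary represents $t_O$. Hence $\mathcal U(G,Y)$ is homeomorphic to $\overline M$.

If a family of extended facets contains no axis, its intersection deformation retracts to the corresponding intersection in the truncated polytope, which is a face or is empty. If it contains an axis, its intersection is empty or is the product of the apex of one triangle $\Delta$ with a face of $[0,1]^{n-2}$. So all non-empty intersections are contractible, and the nerve of the extended facets is $K$. By the nerve theorem $\bigcup_{s\in T}Y_s$ is homotopy equivalent to $K_T$. Since $Y$ is contractible, the statement follows from (\ref{eq:davis}).
\end{proof}

Finally we consider spin structures. We use their standard description as lifts of $\Gamma$ to the spin group; see \cite{Bae} for spin structures on cusps.

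\begin{prop}\label{prop:spin}
For each cusp section $T^{n-1}$, let $\varepsilon\colon H_1(T^{n-1})\to\{\pm1\}$ be the homomorphism which is $-1$ on every coordinate translation. There is a spin structure on $M$ which extends over the filling of a cusp along a slope $s$ if and only if $\varepsilon(s)=-1$. In particular $\overline M$ is spin.
\end{prop}

\begin{proof}
We use Clifford algebras in which $v^2=\langle v,v\rangle$. Let $\nu_F\in\R^{n,1}$ be the outward unit normal to the facet $F$. The elements $\pm\nu_F$ generate an extension $\widetilde W$ of $W$ by the central subgroup $\{\pm1\}$. As such it is defined by the relations $\nu_F^2=1$ and, for adjacent facets, $\nu_F\nu_{F'}=-\nu_{F'}\nu_F$.

Let $\alpha_s$, $s\in S$, be the unit simple roots of $G$. Distinct commuting generators have orthogonal roots. Hence $\pm\nu_F\mapsto\pm\alpha_{\ell(F)}$ defines a homomorphism from $\widetilde W$ to the Pin group of the reflection representation of $G$. Its kernel $\widetilde\Gamma$ projects isomorphically onto $\Gamma$, and so defines a spin structure on $M$.

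Let $(FF')^m$ be a coordinate translation. We have $\langle\nu_F,\nu_{F'}\rangle=-1$, so $w=\nu_F+\nu_{F'}$ is null and orthogonal to $\nu_F$. Thus $(\nu_Fw)^2=0$ and $\nu_F\nu_{F'}=-\exp(-\nu_Fw)$. The roots $\alpha_{\ell(F)}$ and $\alpha_{\ell(F')}$ form an angle $\pi-\pi/m$, so $(\alpha_{\ell(F)}\alpha_{\ell(F')})^m=(-1)^{m+1}$. The lift of $(FF')^m$ to $\widetilde\Gamma$ is therefore
\[
(-1)^{m+1}(\nu_F\nu_{F'})^m=-\exp(-m\nu_Fw).
\]
Since $\widetilde\Gamma$ is normal in $\widetilde W$, it follows that in every cusp the lift of a translation $s$ is $\varepsilon(s)$ times its unipotent lift.

The unipotent lift is the endpoint of the lifted one-parameter group of translations. So $\varepsilon(s)=1$ exactly when a translation-invariant frame along $s$ lifts to a closed loop in the spin bundle. Along $\partial D^2$ this frame makes one full turn with respect to a frame which extends over $D^2\times T^{n-2}$. Hence the spin structure extends exactly when $\varepsilon(s)=-1$.
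\end{proof}

\section{Simply connected $5$-manifolds}\label{sec:five}

We recall the classification of Smale \cite{Sm} and Barden \cite{Ba}. Two closed, simply connected, smooth $5$-manifolds are diffeomorphic if and only if there is an isomorphism between their second homology groups which preserves $w_2\colon H_2\to\Z/2$. Such a manifold is spin$^c$ exactly when $w_2$ vanishes on the torsion subgroup of $H_2$, and in that case the torsion subgroup has the form $A\oplus A$.

For $N\geq1$, let $D_N=\langle x,y\mid x^2,y^2,(xy)^N\rangle$ be the dihedral group of order $2N$. When $N=1$ we regard $x=y$ as a single Coxeter generator. Let $G_N=D_N\times(\Z/2)^7$, where the second factor has generators $s_q$, $q\in Q\setminus\{1\}$. We label $P^5$ by
\[
\ell(u_1)=x,\qquad\ell(v_1)=y,\qquad\ell(u_q)=\ell(v_q)=s_q\quad(q\neq1).
\]
This is a labelling because $u_q$ and $v_q$ are never adjacent. Let $M_N$ be the associated hyperbolic manifold. We choose the axes
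\[
\{u_q,v_q\}\text{ at }O_q,\qquad\{u_i,u_{-i}\}\text{ at }O_u,\qquad\{v_j,v_{-j}\}\text{ at }O_v,
\]
and we call $X_N$ the axial filling of $M_N$.

\begin{prop}\label{prop:XN}
The manifold $X_N$ is diffeomorphic to $\#_{44N+19}(S^2\times S^3)$.
\end{prop}

\begin{proof}
Killing the elements $t_O$ imposes on $W$ the relations $(u_1v_1)^N=1$ and $u_q=v_q$ for $q\neq1$. By (\ref{eq:adj}) every facet is adjacent to a facet of each of the other seven colours. So all the defining relations of $G_N$ hold in the quotient, and $X_N$ is simply connected by Proposition \ref{prop:pi}. It is spin by Proposition \ref{prop:spin}. It remains to show that $H_2(X_N)\cong\Z^{44N+19}$.

For non-empty $\omega\subset Q$, let $K(\omega)$ be the full subcomplex of $K$ on the vertices with colour in $\omega$. If $1\in\omega$, let $K^u(\omega)$ and $K^v(\omega)$ be obtained from $K(\omega)$ by deleting $v_1$ and $u_1$ respectively. In $D_N$, each of the sets $\emptyset$ and $\{x,y\}$ occurs once as $\operatorname{In}(g)$, and the other $2N-2$ elements are evenly divided between $\{x\}$ and $\{y\}$. Proposition \ref{prop:homology} gives
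\begin{equation}\label{eq:sum}
H_2(X_N)\cong\bigoplus_\omega H_1(K(\omega))\ \oplus\ \bigoplus_{\omega\ni1}\big(H_1(K^u(\omega))\oplus H_1(K^v(\omega))\big)^{N-1}.
\end{equation}

Let $L$ be one of the complexes in (\ref{eq:sum}). We simplify it without changing $H_1$. Let $C$ be the boundary of the cross-polytope with vertex set $Q$, and let $C(\omega)$ be its full subcomplex on $\omega$. This is a sphere of dimension $|\omega|/2-1$ if $\omega=-\omega$, and a cone otherwise.

Contract the edges $u_qv_q$ which lie in $L$; they are pairwise disjoint. For $p\in qJ$, the edges of $K$ with colours $p,q$ are $u_pu_q$, $u_pv_q$ and $v_pv_q$. The triangles $u_pu_qv_q$ and $u_pv_pv_q$ become bigons, which identify those of the three edges that lie in $L$. This leaves one edge for each edge of $C(\omega)$. A triangle of $L$ whose colours span a triangle of $C$ now has the same boundary as that triangle. Every triangle of $C(\omega)$ arises in this way, either from three $u$'s or from three $v$'s.

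The remaining edges of $K$ join two colours $\pm q$, and we call them \emph{extra edges}. The colour of the third vertex of a triangle containing an extra edge is an \emph{apex} of that edge. By Section \ref{sec:polytope} and the choice of axes, the list is:
\[
\begin{array}{c|ccc}
\text{extra edge}&e_q=u_{-q}v_q\ \ (q\in Q)&f_u=u_iu_{-i}&f_v=v_jv_{-j}\\ \hline
\text{apexes}&qJ&Q\setminus\{\pm i\}&Q\setminus\{\pm j\}
\end{array}
\]
For $K^u$ we must remove the edge $e_1$, and the apex $1$ of $f_v$. For $K^v$ we must remove the edge $e_{-1}$, and the apex $1$ of $f_u$. Thus $H_1(L)$ is the first homology of the complex obtained from $C(\omega)$ by adding the extra edges with both colours in $\omega$, together with one triangle for each of their apexes in $\omega$.

Call an extra edge of $L$ \emph{free} if it has no apex in $\omega$. An extra edge which is not free can be eliminated using one of its triangles. Its other triangles then become discs attached to $C(\omega)$ along loops $(q,c,-q,c')$. Such a loop is essential only if $\omega=\{\pm q,\pm c\}$ and $c'=-c$, in which case it generates $H_1(C(\omega))=\Z$. Call a set $\omega=\{\pm q,\pm c\}$ with four elements a \emph{surviving square} if no such essential disc is attached. It follows that $H_1(L)$ is free abelian. Its rank is the number of free edges, decreased by one if $\omega$ is a pair $\{\pm q\}$, and increased by one if $\omega$ is a surviving square.

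We first sum these ranks over the complexes $K(\omega)$.
\begin{itemize}
\item Each of the eight edges $e_q$ is free for eight sets $\omega$, namely the unions of $\{\pm q\}$ with a subset of $-qJ$. Each of $f_u,f_v$ is free for one set.
\item There are four pairs $\{\pm q\}$.
\item No $e_q$ has two apexes $\pm c$. The squares containing $\pm i$ or $\pm j$ are killed by $f_u$ or $f_v$, so only $\{\pm1,\pm k\}$ survives.
\end{itemize}
The total is $64+2-4+1=63$. Next we sum over the complexes $K^u(\omega)$, where $1\in\omega$.
\begin{itemize}
\item The edge $e_{-1}$ is free for eight sets, and each $e_q$ with $q\in J$ for four sets. The edges $e_q$ with $q\in-J$ and the edge $f_u$ have the apex $1$, so they are never free. The edge $f_v$ is free only for $\omega=\{1,\pm j\}$.
\item There is one pair, $\{\pm1\}$.
\item The surviving squares are $\{\pm1,\pm j\}$ and $\{\pm1,\pm k\}$.
\end{itemize}
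The total is $8+12+1-1+2=22$. The count for $K^v(\omega)$ is the same, with $e_1$ in place of $e_{-1}$ and with the roles of $(f_u,i)$ and $(f_v,j)$ exchanged. By (\ref{eq:sum}), the group $H_2(X_N)$ is free of rank $63+44(N-1)$.
\end{proof}

\begin{example}\label{ex:63}
The manifold $M_1$ is tessellated by $256$ copies of $P^5$. It has two cusps over each $O_q$, and one over each of $O_u$ and $O_v$. It is therefore the complement of $18$ tori in $X_1=\#_{63}(S^2\times S^3)$.
\end{example}

To obtain the other simply connected manifolds we change the filling over $O_{-1}$. The labels at this vertex are the seven generators $s_q$, so there are $2N$ cusps over it, corresponding to the elements of $D_N$. Let $E$ be the compact manifold obtained from $M_N$ by truncating these cusps and filling all the others as in $X_N$. Its boundary consists of $4$-tori $T_1,\dots,T_{2N}$. We write
\[
H_1(T_a)=\Z\mu_a\oplus B_a,
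\]
where $\mu_a$ is the axial slope and $B_a\cong\Z^3$ is spanned by the other three coordinate translations. Then $H_2(T_a)=(\mu_a\wedge B_a)\oplus\Lambda^2B_a$.

\begin{lemma}\label{lemma:pi}
Each $B_a$ has trivial image in $\pi_1(E)$. Any $2N-1$ of the slopes $\mu_a$ normally generate $\pi_1(E)$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:pi}, the group $\pi_1(E)$ is a subgroup of a quotient of $W$ in which $(u_1v_1)^N=1$, and $u_q=v_q$ for $q\neq\pm1$. In this quotient $(u_{-i}v_j)^2=(u_{-i}u_j)^2=1$, and likewise for the pairs $\{u_{-j},v_k\}$ and $\{u_{-k},v_i\}$. By (\ref{eq:pairs}), this proves the first assertion.

All the $\mu_a$ together normally generate $\pi_1(E)$, because $X_N$ is simply connected. Put
\[
z_0=v_{-1},\qquad z_1=u_{-1},\qquad t=v_1u_1,\qquad z_{a+2}=tz_at^{-1}.
\]
Since $u_1$ commutes with $z_0$ and $v_1$ commutes with $z_1$, we have $z_1z_2=v_1(z_1z_0)v_1$. So the elements $z_0z_1,z_1z_2,\dots,z_{2N-1}z_{2N}$ are the conjugates of $(z_0z_1)^{\pm1}$ by $t^c$ and $t^cv_1$, for $0\leq c<N$. These conjugating elements map bijectively to $D_N$. Hence the listed elements represent the $2N$ slopes $\mu_a$, once each, up to sign and conjugacy in $\pi_1(E)$. Their product is $z_0t^Nz_0t^{-N}=1$, so each lies in the normal closure of the others.
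\end{proof}

\begin{lemma}\label{lemma:H}
Each $\mu_a\wedge B_a$ has trivial image in $H_2(E)$. The map $\bigoplus_a\Lambda^2B_a\to H_2(E)$ is an isomorphism onto a direct summand.
\end{lemma}

\begin{proof}
Fix $p\in J$ and consider the ridge $R_p$. The set $pJ$ contains $-1$ and does not contain $1$. So the facets which bound $R_p$ carry the three commuting labels $s_c$, $c\in pJ$. Each component of the preimage of $R_p$ in $M_N$ is a totally geodesic $3$-manifold made of eight copies of $R_p$, indexed by the group $(\Z/2)^3$ that these labels generate. It is oriented by giving the copies signs according to the parity of their index.

At $O_{-1}$, the facets $u_{-p}$ and $v_p$ belong to two of the three pairs
\[
\{u_{-i},v_j\},\qquad\{u_{-j},v_k\},\qquad\{u_{-k},v_i\}.
\]
Let $\gamma_{a,p}\in B_a$ be the coordinate translation of the remaining pair. The three elements $\gamma_{a,i},\gamma_{a,j},\gamma_{a,k}$ form a basis of $B_a$.

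The link of $O_{-1}$ in $R_p$ is a square, bounded by that remaining pair and by the axis. Its sides carry all three labels $s_c$. So each component of the preimage of $R_p$ has exactly one cusp over $O_{-1}$. Its section is a torus made of $2\times4$ squares, which represents $\pm\mu_a\wedge\gamma_{a,p}$ in some $T_a$. Every $a$ occurs, since $G_N$ permutes the $T_a$ transitively.

The other cusps of the component lie over the other two vertices $O_c$, $c\in pJ$. Their sections are coordinate $2$-tori containing the axial direction, so they bound solid tori in the fillings. Capping them off, we obtain for every $a$ and $p$ a compact oriented $3$-manifold $\Sigma_{a,p}\subset E$ whose whole boundary is one torus in $T_a$, representing $\mu_a\wedge\gamma_{a,p}$. This proves the first assertion.

The intersection number of $\Sigma_{a,p}$ with a class $\xi\in\Lambda^2B_{a'}$ is zero if $a'\neq a$. If $a'=a$ it equals, up to sign, $\mu_a\wedge\gamma_{a,p}\wedge\xi\in\Lambda^4H_1(T_a)\cong\Z$. So intersection with the $6N$ manifolds $\Sigma_{a,p}$ defines a map $H_2(E)\to\Z^{6N}$ whose restriction to $\bigoplus_a\Lambda^2B_a$ is an isomorphism.
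\end{proof}

Set $\lambda_a=\gamma_{a,i}+\gamma_{a,j}$. This is a primitive element of $B_a$, and $\varepsilon(\lambda_a)=1$ in the notation of Proposition \ref{prop:spin}.

\begin{prop}\label{prop:refill}
Let $m_1,\dots,m_{2N-1}$ be non-negative integers. For $a<2N$, fill $T_a$ along $\mu_a+m_a\lambda_a$. Let $X^+$ and $X^-$ be the closed manifolds obtained from $E$ by further filling $T_{2N}$ along $\mu_{2N}+\lambda_{2N}$ and along $\lambda_{2N}$ respectively. Both are simply connected and spin$^c$, and
\[
H_2(X^\pm)\cong\Z^{40N+19}\oplus\bigoplus_{a=1}^{2N-1}(\Z/m_a\Z)^2.
\]
The manifold $X^+$ is spin, while $X^-$ is not.
\end{prop}

\begin{proof}
Let $E'$ be the result of the first $2N-1$ fillings. It is simply connected by Lemma \ref{lemma:pi}, and hence so are $X^\pm$.

Let $X'$ be any simply connected filling of $E$, along slopes $\sigma_1,\dots,\sigma_{2N}$. By excision $H_2(X',E)\cong\Z^{2N}$, and the image of $H_3(X',E)$ in $H_2(E)$ is spanned by the subgroups $\sigma_a\wedge H_1(T_a)$. The map $H_2(X',E)\to H_1(E)$ is onto. So there is an exact sequence
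\begin{equation}\label{eq:exact}
0\longrightarrow H_2(E)\Big/\sum_a\sigma_a\wedge H_1(T_a)\longrightarrow H_2(X')\longrightarrow\Z^{2N-b_1(E)}\longrightarrow0.
\end{equation}
Apply this first to $X_N$, where $\sigma_a=\mu_a$. By Lemma \ref{lemma:H} and Proposition \ref{prop:XN} we get
\[
H_2(E)\oplus\Z^{2N-b_1(E)}\cong\Z^{44N+19}.
\]
Now apply it to $X^\pm$, and put $m_{2N}=1$. By Lemma \ref{lemma:H}, the image of $\sigma_a\wedge H_1(T_a)$ in $H_2(E)$ is $m_a(\lambda_a\wedge B_a)$. As $\lambda_a$ is primitive, $\lambda_a\wedge B_a$ is a direct summand of rank two in $\Lambda^2B_a$. By the same lemma these subgroups together form a direct summand of rank $4N$ in $H_2(E)$. The formula for $H_2(X^\pm)$ follows.

The spin structure of Proposition \ref{prop:spin} extends over $E'$, because $\varepsilon(\mu_a+m_a\lambda_a)=-1$. It is the only spin structure on the simply connected manifold $E'$. It extends over $X^+$ and does not extend over $X^-$. Finally, by (\ref{eq:exact}) every torsion class of $H_2(X^-)$ comes from the spin manifold $E$. So $w_2$ vanishes on torsion, and $X^-$ is spin$^c$.
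\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{teo:main}]
Write $H_2(X)\cong\Z^b\oplus A\oplus A$, where $A$ is a sum of $r=d/2$ finite cyclic groups. Since $b$ is odd, we can write $b=40N+19+2z$ with $0\leq z\leq19$. The hypothesis $b\geq20r+439$ gives $40N\geq20r+382$. Hence $2N\geq r+20$, and so $r+z\leq2N-1$.

Choose $r$ of the integers $m_a$ equal to the orders of the cyclic summands of $A$, another $z$ of them equal to $0$, and the rest equal to $1$. By Proposition \ref{prop:refill} we have $H_2(X^\pm)\cong H_2(X)$. Any two non-zero homomorphisms $H_2(X)\to\Z/2$ which vanish on torsion differ by an automorphism of $H_2(X)$. By the classification, $X$ is diffeomorphic to $X^+$ if it is spin, and to $X^-$ otherwise. In both cases $X$ is a Dehn filling of $M_N$, and the cores of the filling form a hyperbolic link.

For the last assertion, notice that connected sum with $S^2\times S^3$ increases $b_2$ by one, does not change $d$, and preserves the spin$^c$ condition.
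\end{proof}

\section{Dimensions six, seven and eight}\label{sec:higher}

In this section $G=(\Z/2)^S$. A labelling is then a colouring of the facets in which adjacent facets have different colours.

\begin{lemma}\label{lemma:criterion}
Suppose that a colouring of $P^n$ has the following properties:
\begin{enumerate}
\item any two colours occur on a pair of adjacent facets;
\item there is a set of monochromatic opposite pairs, at pairwise distinct ideal vertices, which connects the facets of each colour.
\end{enumerate}
Then the associated hyperbolic manifold has a simply connected spin Dehn filling.
\end{lemma}

\begin{proof}
Take the given pairs as axes, and choose the remaining axes arbitrarily. After killing the elements $t_O$, reflections of the same colour become equal by (2), and those of different colours commute by (1). So the quotient of $W$ is $G$. We conclude by Propositions \ref{prop:pi} and \ref{prop:spin}.
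\end{proof}

We use the classical models of the Gosset polytopes. Colourings of $P^6$, $P^7$ and $P^8$ with $9$, $14$ and $15$ colours already appear in \cite{IMM}; the point here is to arrange condition (2).

\begin{proof}[Proof of Theorem \ref{teo:higher}]
\emph{The case $n=6$.} The vertices of $2_{21}$ correspond to the $27$ lines on a smooth cubic surface, and adjacent vertices to skew lines. For each line, the ten lines which meet it span a cross-polytope facet, whose diagonals are the five coplanar pairs. In Schl\"afli's notation, with indices modulo $6$, the lines are partitioned into the nine coplanar triples
\[
\{a_h,b_{h+1},c_{h,h+1}\}\quad(0\leq h\leq5),\qquad\{c_{h,h+3},c_{h+1,h+5},c_{h+2,h+4}\}\quad(0\leq h\leq2).
\]
We take these as colours. A line meets exactly one member of any triple to which it does not belong, so (1) holds. Two lines of a triple are opposite at the ideal vertex of the third one, so (2) holds.

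\medskip
\emph{The case $n=7$.} Index the coordinates of $\R^8$ by $\Z/7\cup\{\infty\}$. For distinct indices $a,b$, let $[a,b]$ be the vector with entries $3$ in positions $a,b$ and $-1$ elsewhere. The vertices of $3_{21}$ are the $56$ vectors $\pm[a,b]$. Two of them with the same sign are adjacent if they share one index, and two with opposite signs are adjacent if they share none. Two with the same sign and no common index form a diagonal of a cross-polytope facet.

We use $14$ colours, one for each $a\in\Z/7$ and each sign:
\[
\pm\big\{[\infty,a],\ [a-1,a+1],\ [a-2,a+2],\ [a-3,a+3]\big\}.
\]
Two colours with the same sign contain adjacent vertices sharing the index $\infty$. Any two indices are disjoint from at least two of the four pairs in a colour, so (1) also holds for colours of opposite signs.

In each colour we select the three diagonals which join $\pm[\infty,a]$ to $\pm[a-h,a+h]$, for $h=1,2,3$. The midpoint of such a diagonal has entries $\pm1$ on $\{\infty,a,a-h,a+h\}$ and $\mp1$ elsewhere. It determines the sign and the set $\{a,a-h,a+h\}$. This set has sum $3a$, so it determines $a$ and $h$. Hence the $42$ selected diagonals lie in distinct cross-polytopes, and (2) holds.

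\medskip
\emph{The case $n=8$.} The vertices of $4_{21}$ are the $240$ roots of the lattice $E_8$, and two roots are adjacent if their product is $1$. The cross-polytope facets correspond to the vectors $w$ of norm $4$, and their diagonals to the pairs of orthogonal roots with sum $w$. The space $E_8/2E_8$ carries the quadratic form $\frac12\langle v,v\rangle\bmod 2$. Its $120$ non-singular elements are the classes of the pairs of roots $\pm\alpha$. Each of its $135$ non-zero singular elements is the class of $16$ vectors of norm $4$.

Fix a totally singular subspace $U$ of dimension four, so that $U=U^\perp$. Colour a root $\alpha$ by the hyperplane $H=U\cap\alpha^\perp$ of $U$. The roots of this colour are those with class in $\alpha+H$. Their products are even, so they form an orthogonal basis of $\R^8$ together with its negative. A root of another colour has product $1$ with one of them. We thus have a colouring with $15$ colours which satisfies (1).

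Let $c\in H$ be non-zero. The pairs of roots of colour $H$ whose sum has class $c$ are the edges of four disjoint $4$-cycles $(\alpha,\beta,-\alpha,-\beta)$. These $16$ edges correspond bijectively to the $16$ ideal vertices of class $c$.

Identify $U$ with the field $\mathbb F_{16}$, and let $\theta$ generate its multiplicative group. The $15$ hyperplanes are
\[
H_h=\langle\theta^h,\theta^{h+1},\theta^{h+2}\rangle,\qquad h\in\Z/15.
\]
We call the four cycles of colour $H_h$ and class $\theta^h$ the \emph{main cycles} of $H_h$. They form an affine plane over $H_h/\langle\theta^h\rangle$. The edges of class $\theta^{h+1}$ join them in two couples, with eight edges for each couple. Every edge of class $\theta^{h+2}$ joins one couple to the other.

We now distribute the $16$ ideal vertices of class $\theta^h$ among three colours. Give two of them to $H_{h-1}$, one for each of its couples, and give a third to $H_{h-2}$. These can be chosen in three different main cycles of $H_h$: for the second there are eight candidates, of which at most four are excluded, and for the third there are sixteen, of which eight are excluded. Give the other thirteen to $H_h$.

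Each main cycle loses at most one edge, so it remains connected. The three edges which $H_h$ receives from the classes $\theta^{h+1}$ and $\theta^{h+2}$ join its four main cycles together. This proves (2).
\end{proof}

Our construction needs the second Betti number to be large and odd. In dimension four the Euler characteristic of a manifold determines the volume of any hyperbolic link in it, but there is no such constraint in dimension five. This suggests the following question, which includes Martelli's question about $S^5$.

\begin{quest}
Does every closed, simply connected $5$-manifold contain a hyperbolic link?
\end{quest}

\end{document}
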